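\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Carleman polynomials]{A short proof of the asymptotics of Carleman polynomials for shifted Zhukovsky curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the polynomials orthonormal over the interior of the curve $\{w-1+(w-1)^{-1}:|w|=R\}$, $R>2$. Dragnev, Mi\~na-D\'{\i}az and Northington showed that on a certain subregion the suitably normalized $p_n$ are asymptotically periodic in $\log n$, and they found all the limit functions. We give a short, self-contained proof of these results, with the same error term. Summing over the two branches of the inverse of the exterior map turns the orthogonality relations into a functional equation in the unit disk, which is solved by a telescoping series. Neither the interior conformal map nor any earlier asymptotic result for $p_n$ is needed.
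\end{abstract}

\maketitle

\section{Introduction and new results}

Carleman \cite{Carleman} determined the behavior of the polynomials orthonormal over the interior of an analytic Jordan curve, both outside the curve and in a band just inside it. The classical theory is collected in \cite{Suetin}. Deeper in the domain, the main tool has been an integral representation due to Mi\~na-D\'{\i}az \cite{Mina}, later refined by Dragnev and Mi\~na-D\'{\i}az \cite{series}. In \cite{DM} these authors extended Carleman's formula to a maximal open set and asked what happens beyond that set for one family of curves. They answered the question together with Northington in \cite{DMN}. The purpose of this paper is to give a simpler proof of that answer.

We write $\mathbb{D}_1$ for the open unit disk and $\mathbb{T}_1$ for its boundary, and we put $dA=\pi^{-1}dxdy$. Fix $R>2$, and let
\[
\psi(w):=Rw-1+\frac{1}{Rw-1},\qquad L_1:=\psi(\mathbb{T}_1).
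\]
Since $|Rw-1|>1$ for $|w|\geq1$, the curve $L_1$ is an analytic Jordan curve, $\psi$ maps $|w|>1$ conformally onto its exterior, and $\psi:\mathbb{T}_1\to L_1$ preserves orientation. Let $G_1$ be the interior of $L_1$. The Carleman polynomials $p_n$, of degree $n$ and with positive leading coefficient, are defined by
\[
\int_{G_1}p_n\overline{p_m}\,dA=\delta_{n,m},\qquad n,m\geq0.
\]

Let $\mu\in(0,1)$ be given by $\mu+\mu^{-1}=R$, and set $\alpha:=\mu^{-1}-\mu$. Following \cite{DMN}, we introduce
\[
\lambda(t):=\frac{t-\mu}{\mu t-1},\qquad
\chi(t):=\sum_{k=-\infty}^{\infty}\mu^{4k}t\,e^{-\alpha\mu^{4k}t}\quad(\Re t>0).
\]
The map $\lambda$ is an automorphism of $\mathbb{D}_1$ and is its own inverse. The function $\chi$ is analytic and satisfies $\chi(\mu^4t)=\chi(t)$. The results concern the functions $\mathcal{P}_n(t):=p_n(\psi(\lambda(t)))$ on the region
\[
D:=\left\{t:|t-1/R|<1/R,\ \Re t>R\mu^2/2\right\}.
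\]
The image of $D$ under $\psi\circ\lambda$ is the interior of the set called $\Sigma_0$ in \cite{DM,DMN}. For real $q$ and $t\in D$, put
\[
f_q(t):=\frac{(1-\mu t)^2(1-\mu^3/t)^2}{(1-\mu^4)R}\cdot
\frac{\chi(\mu^{4q}t)-\chi(\mu^{4q+2}/t)}{t-\mu^2/t}.
\]
Here and below, the singularity at $t=\mu$ is removable.

The two statements to be proved are Theorems 1.2 and 1.3 of \cite{DMN}. (For \cite{DMN} and \cite{HM} we use the numbering of the arXiv versions.)

\begin{theorem}\label{limits}
Let $n_1<n_2<\cdots$ be positive integers. Locally uniform convergence of $\sqrt{n_k}\,\mu^{-n_k}\mathcal{P}_{n_k}$ on $D$ is equivalent to the existence of $q\in[0,1)$ with
\begin{equation}\label{modone}
\lim_{k\to\infty}e^{2\pi i(\log_{\mu^4}n_k-q)}=1,
\end{equation}
and the limit is then $f_q$. The functions $f_q$, $0\leq q<1$, are pairwise distinct, and they are exactly the limit points of the sequence $\{\sqrt{n}\,\mu^{-n}\mathcal{P}_n\}$ on $D$.
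\end{theorem}

\begin{theorem}\label{main}
As $n\to\infty$, uniformly on compact subsets of $D$,
\[
\mathcal{P}_n(t)=\frac{\mu^n}{\sqrt{n}}\cdot\frac{(1-\mu t)^2(1-\mu^3/t)^2}{(1-\mu^4)R}
\left(\frac{\chi(nt)-\chi(n\mu^2/t)}{t-\mu^2/t}+O(1/n)\right).
\]
\end{theorem}

The proof in \cite{DMN} has three stages. It first derives an integral representation from the recursive expansion of \cite{series} and Carleman's estimate of the leading coefficient. It then continues the interior conformal map by repeated reflection and sums infinitely many residues. Finally, it estimates that sum through summation by parts and an integral formula for $\chi$.

We replace the first two stages by one application of Green's formula (Lemma \ref{green}) and one of Cauchy's estimates (Proposition \ref{equation}). The third stage becomes a term-by-term comparison. Apart from basic complex analysis and Fourier series, we use only Euler's integral for $\Gamma$ and the series for $(\log\Gamma)''$.

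\begin{remark}
The coordinate $\lambda$, the series \eqref{sum} below, and the comparison of $\lambda^n$ with an exponential all appear in \cite{DMN}. So does the idea of separating the $f_q$ by means of Fourier coefficients. Lemma \ref{green} is an explicit instance of the relation between the area inner product, Faber polynomials and the Grunsky matrix, for which see K\"uhnau \cite{Kuhnau} and Beckermann and Stylianopoulos \cite[Lemma 2.1]{BS}.

A functional equation of the same form as ours was obtained for circular multiply connected domains by Henegan and Mi\~na-D\'{\i}az \cite[Theorem 1.5(b)]{HM}, from a series expansion built on a reproducing kernel. They also found oscillations in $\log n$ in that setting \cite[Theorem 1.6]{HM}. Sums like $\chi$, and the Gamma values in their Fourier expansions, are familiar from the analysis of algorithms \cite{FGD}. Our contribution is the exact reduction in Section \ref{functional} and the direct argument that it allows.
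\end{remark}

Section \ref{functional} derives the functional equation and solves it. Section \ref{lemmas} contains two lemmas, one estimating the solution and one distinguishing the $f_q$. The theorems are deduced in Section \ref{proofs}.

\section{A functional equation in the unit disk}\label{functional}

Write $t^*:=\mu^2/t$ and $Z(t):=\psi(\lambda(t))$. The quantities $w=\lambda(t)$ and $v=\lambda(t^*)$ satisfy
\[
\frac1w+\frac1v=\frac{\mu t-1}{t-\mu}+\frac{t-\mu^3}{\mu(t-\mu)}=R.
\]
Hence $(Rw-1)(Rv-1)=1$, and therefore
\begin{equation}\label{symmetric}
w+v=\frac{Z+2}{R},\qquad wv=\frac{Z+2}{R^2}.
\end{equation}
The recurrence
\[
w^{m+1}+v^{m+1}=(w+v)(w^m+v^m)-wv(w^{m-1}+v^{m-1})
\]
now shows that $w^m+v^m$ is a polynomial in $Z$ of degree $m$ with positive leading coefficient. Consequently, the identity
\begin{equation}\label{correspond}
P(Z(t))=F(\lambda(t))+F(\lambda(t^*))
\end{equation}
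defines a linear bijection $P\leftrightarrow F$ between polynomials, which preserves both the degree and the positivity of the leading coefficient. We say that $F$ \emph{corresponds} to $P$.

For $F=\sum \beta_jw^j$ and $H=\sum \gamma_jw^j$ analytic on $\overline{\mathbb{D}}_1$, let
\[
(F,H):=\int_{\mathbb{D}_1}F'\overline{H'}\,dA=\sum_{j\geq1}j\beta_j\overline{\gamma_j}.
\]
A change of variables gives $(F\circ\lambda,H\circ\lambda)=(F,H)$. We also need the M\"obius transformation
\[
S(w):=\lambda(\mu^4\lambda(w)).
\]
It maps $\overline{\mathbb{D}}_1$ into $\mathbb{D}_1$ and satisfies $S(\lambda(t))=\lambda(\mu^4t)$.

\begin{lemma}\label{green}
If $F$ and $H$ correspond to $P$ and $Q$, respectively, then
\[
\int_{G_1}P'\overline{Q'}\,dA=(F-F\circ S,H),\qquad
\int_{G_1}|P'|^2\,dA\geq(1-\mu^4)(F,F).
\]
\end{lemma}

\begin{proof}
Expand $F(\lambda(t))=\sum a_jt^j$ and $H(\lambda(t))=\sum b_jt^j$ in $|t|<1/\mu$. Near $\mathbb{T}_1$, identity \eqref{correspond} reads
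\[
P(Z(t))=\sum_{j\geq0}a_j(t^j+\mu^{2j}t^{-j}),
\]
and likewise for $Q$. As $t$ runs positively around $\mathbb{T}_1$, the point $Z(t)$ runs once positively around $L_1$. Green's formula thus gives
\begin{equation}\label{parseval}
\int_{G_1}P'\overline{Q'}\,dA=\frac{1}{2\pi i}\oint_{\mathbb{T}_1}\overline{Q(Z(t))}\,dP(Z(t))
=\sum_{j\geq1}j(1-\mu^{4j})a_j\overline{b_j}.
\end{equation}
Since $(F-F\circ S)(\lambda(t))=\sum(1-\mu^{4j})a_jt^j$, the last sum equals $(F-F\circ S,H)$. For $Q=P$ it is at least $(1-\mu^4)\sum j|a_j|^2=(1-\mu^4)(F,F)$.
\end{proof}

\begin{proposition}\label{equation}
Let $F_n$ correspond to a primitive of $p_n$, and let $B_n:=F_n-F_n\circ S$. There is $r>1$ such that, uniformly for $|w|\leq1$ and $n\geq1$,
\begin{equation}\label{Bn}
B_n'(w)=w^n\left(\sqrt{n+1}+O(r^{-n})\right).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{green} and the orthonormality of the $p_n$,
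\[
(B_n,w^m)=0\quad(1\leq m\leq n),\qquad (B_n,F_n)=1,\qquad (F_n,F_n)\leq\frac1{1-\mu^4}.
\]
The first relation says that the Taylor series of $B_n'$ has the form $d_nw^n+\cdots$, with no lower powers. The polynomial $F_n'$ has degree $n$ and leading coefficient $c_n>0$, so the second relation says that $c_nd_n=n+1$. In particular, $\sqrt{n+1}$ lies between $c_n$ and $d_n$.

By the third relation and the mean value property, the $F_n'$ are bounded on each compact subset of $\mathbb{D}_1$, uniformly in $n$. Choose $r>1$ such that $S$ maps the disk $|w|\leq r$ into $\mathbb{D}_1$. The functions $(F_n\circ S)'=\sum_je_{n,j}w^j$ are then uniformly bounded on that disk. Cauchy's estimates give $|e_{n,j}|\leq Mr^{-j}$, with $M$ independent of $n$ and $j$.

Comparing coefficients in $B_n'=F_n'-(F_n\circ S)'$, we find
\[
d_n=c_n-e_{n,n},\qquad B_n'(w)=d_nw^n-\sum_{j>n}e_{n,j}w^j.
\]
Thus $|d_n-\sqrt{n+1}|\leq|e_{n,n}|$, and for $|w|\leq1$,
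\[
\left|B_n'(w)-\sqrt{n+1}\,w^n\right|\leq|w|^n\sum_{j\geq n}Mr^{-j}=|w|^nO(r^{-n}).\qedhere
\]
\end{proof}

To recover $p_n$ from $B_n$, set $h_n(t):=t\,(F_n\circ\lambda)'(t)$. Applying $t\,d/dt$ to \eqref{correspond} gives
\begin{equation}\label{recover}
tZ'(t)\,\mathcal{P}_n(t)=h_n(t)-h_n(t^*).
\end{equation}
Applying it to $B_n(\lambda(t))=F_n(\lambda(t))-F_n(\lambda(\mu^4t))$ gives the functional equation
\[
h_n(t)-h_n(\mu^4t)=t\lambda'(t)B_n'(\lambda(t)).
\]
Since $h_n(0)=0$, telescoping yields
\begin{equation}\label{sum}
h_n(t)=\sum_{k=0}^{\infty}s_k\lambda'(s_k)B_n'(\lambda(s_k)),\qquad s_k:=\mu^{4k}t,\quad |t|\leq1.
\end{equation}

\begin{remark}
The sum in \eqref{parseval} is also the integral of $(F\circ\lambda)'\,\overline{(H\circ\lambda)'}$ over the annulus $\mu^2<|t|<1$. Hence the $F_n'$ are exactly the orthonormal polynomials of the image of this annulus under $\lambda$, which is the unit disk with an off-center disk removed. Moreover,
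\[
p_n(z)=\sum_{w:\,\psi(w)=z}\frac{F_n'(w)}{\psi'(w)},\qquad z\neq\pm2.
\]
This identity explains why the same oscillation occurs in \cite{DMN} and in \cite{HM}. It is not needed below.
\end{remark}

\section{Auxiliary lemmas}\label{lemmas}

Let
\[
U:=\{t:|t-1/R|<1/R\}=\{t:2\Re t>R|t|^2\}\subset\mathbb{D}_1.
\]
Since $t^*\in U$ if and only if $\Re t>R\mu^2/2$, we have $D=\{t\in U:t^*\in U\}$.

\begin{lemma}\label{estimate}
The analytic functions
\[
\epsilon_n(t):=\frac{\sqrt{n}\,h_n(t)}{(\mu^2-1)\mu^n}-\chi(nt)
\]
are $O(1/n)$ uniformly on compact subsets of $U$.
\end{lemma}

\begin{proof}
Fix a compact set $E\subset U$. Below, $C$ denotes constants that depend only on $E$ and $R$. Put
\[
u(s):=\frac{\lambda(s)}{\mu}=\frac{1-s/\mu}{1-\mu s},\qquad
g_n(s):=\frac{\lambda'(s)B_n'(\lambda(s))}{(\mu^2-1)\mu^n\sqrt{n}}.
\]
With $s_k=\mu^{4k}t$ for all $k\in\mathbb{Z}$, formula \eqref{sum} and the definition of $\chi$ give
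\begin{equation}\label{difference}
\epsilon_n(t)=\sum_{k\geq0}ns_k\left(g_n(s_k)-e^{-\alpha ns_k}\right)-\sum_{k<0}ns_ke^{-\alpha ns_k}.
\end{equation}
By \eqref{Bn} and $\lambda'(s)=(\mu^2-1)(1-\mu s)^{-2}$, we have, uniformly for $|s|\leq1$,
\begin{equation}\label{taylor}
g_n(s)=u(s)^n\bigl(1+O(|s|+1/n)\bigr),\qquad u(s)=e^{-\alpha s}+O(|s|^2).
\end{equation}

Choose $\delta>0$ such that $2\Re s-R|s|^2\geq\delta|s|$ on $E$. This inequality persists when $s$ is multiplied by a number in $(0,1]$, so it holds at $s=s_k$ for all $t\in E$ and $k\geq0$. At these points,
\[
1-|u(s)|^2=\frac{\alpha(2\Re s-R|s|^2)}{|1-\mu s|^2}\geq\frac{\alpha\delta|s|}{4},
\qquad \Re s\geq\frac{\delta|s|}{2}.
\]
Hence both $|u(s)|$ and $|e^{-\alpha s}|$ are at most $e^{-c|s|}$, where $c:=\alpha\delta/8$. The inequality $|a^n-b^n|\leq n|a-b|\max(|a|,|b|)^{n-1}$, together with \eqref{taylor}, then gives
\[
\left|g_n(s)-e^{-\alpha ns}\right|\leq C\left(1/n+|s|+n|s|^2\right)e^{-cn|s|}.
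\]

Write $x_k:=n|s_k|$ and $\omega(x):=(x+x^2+x^3)e^{-cx}$. We have just shown that for $k\geq0$ the $k$th term of \eqref{difference} has modulus at most $C\omega(x_k)/n$. The same bound holds for $k<0$. Indeed, $s_k$ has the same argument as $t$, so the term has modulus at most $x_ke^{-cx_k}$, and $x_k\geq n|t|\geq n/C$.

Finally, $\omega(x)\leq C\min(x,1/x)$, and the $x_k$ form a geometric progression with ratio $\mu^4$. Therefore
\[
|\epsilon_n(t)|\leq\frac{C}{n}\sum_{k\in\mathbb{Z}}\min(x_k,1/x_k)\leq\frac{2C}{(1-\mu^4)n}.\qedhere
\]
\end{proof}

The second lemma is needed only for Theorem \ref{limits}.

\begin{lemma}\label{distinct}
We have $f_q=f_p$ if and only if $q-p\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
If $q-p\in\mathbb{Z}$, then $f_q=f_p$ because $\chi(\mu^4t)=\chi(t)$. Suppose now that $f_q=f_p$ and $q-p\notin\mathbb{Z}$.

The function $y(x):=\chi(\mu^{4x+1})$ is real-valued, real-analytic and $1$-periodic on $\mathbb{R}$. Put $\ell:=4\log(1/\mu)$ and $\tau:=2\pi/\ell$. Unfolding the series for $\chi$ and substituting $v=\alpha\mu^{4x+1}$, we find the Fourier coefficients
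\[
\widehat y(m)=\int_{-\infty}^{\infty}\mu^{4x+1}e^{-\alpha\mu^{4x+1}}e^{-2\pi imx}\,dx
=\frac{(\alpha\mu)^{-im\tau}}{\alpha\ell}\,\Gamma(1+im\tau)\neq0.
\]
Evaluating $f_q=f_p$ at $t=\mu^{4x+1}$ shows that $y(q+x)-y(p+x)$ is an even function of $x$ near $0$, and hence on all of $\mathbb{R}$. Its Fourier coefficients
\[
2i\sin(\pi m(q-p))\,e^{\pi im(q+p)}\,\widehat y(m)
\]
are therefore real. Let $\vartheta(\xi)$ be a continuous argument of $\Gamma(1+i\xi)$, and let $\beta:=\pi(q+p)-\tau\log(\alpha\mu)$. Then
\begin{equation}\label{phase}
\vartheta(m\tau)+m\beta\in\frac{\pi}{2}+\pi\mathbb{Z}\qquad\text{whenever } m(q-p)\notin\mathbb{Z}.
\end{equation}

Let $d$ be the denominator of $q-p$ if this number is rational, and let $d=1$ otherwise. Then \eqref{phase} applies to every positive $m\equiv1\pmod d$. Take the second difference at $m$, $m+d$, $m+2d$. By the mean value theorem, there is $\xi>m\tau$ with $(d\tau)^2\vartheta''(\xi)\in\pi\mathbb{Z}$. On the other hand, $(\log\Gamma)''(1+z)=\sum_{j\geq1}(j+z)^{-2}$ gives
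\[
0<\vartheta''(\xi)=\sum_{j\geq1}\frac{2j\xi}{(j^2+\xi^2)^2}\leq\sum_{j\geq1}\frac1{j^2+\xi^2}\leq\frac{\pi}{2\xi}.
\]
For large $m$ this is a contradiction.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{symmetric}, $Z(t)=R(\lambda(t)+\lambda(t^*))-2$, so that
\[
tZ'(t)=R\bigl(t\lambda'(t)-t^*\lambda'(t^*)\bigr)
=\frac{R(\mu^2-1)(1-\mu^4)(t-t^*)}{(1-\mu t)^2(1-\mu t^*)^2}.
\]
For $t\in D$, both $t$ and $t^*$ lie in $U$, and \eqref{recover} becomes
\[
\mathcal{P}_n(t)=\frac{\mu^n}{\sqrt n}\cdot\frac{(1-\mu t)^2(1-\mu t^*)^2}{(1-\mu^4)R}
\left(\frac{\chi(nt)-\chi(nt^*)}{t-t^*}+\frac{\epsilon_n(t)-\epsilon_n(t^*)}{t-t^*}\right).
\]
The only zero of $t-t^*$ in $D$ is the simple zero $t=\mu$, where the numerators also vanish. The last quotient is therefore analytic in $D$. By Lemma \ref{estimate}, it is $O(1/n)$ uniformly on compact subsets of $D\setminus\{\mu\}$. The maximum principle extends this bound to a neighborhood of $\mu$.
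\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Put $q_n:=\log_{\mu^4}n$. By Theorem \ref{main},
\[
\sqrt n\,\mu^{-n}\mathcal{P}_n-f_{q_n}\to0
\]
locally uniformly on $D$. Give the space of analytic functions on $D$ the topology of locally uniform convergence. The map $q\mapsto f_q$ into this space is continuous, as one sees by using the maximum principle again near $t=\mu$. By Lemma \ref{distinct}, it induces an injective map on the compact circle $\mathbb{R}/\mathbb{Z}$, hence a homeomorphism onto a compact set. Thus $f_{q_{n_k}}$ converges if and only if $q_{n_k}$ converges in $\mathbb{R}/\mathbb{Z}$ to some $q$. This is condition \eqref{modone}, and the limit is then $f_q$.

Every $q\in[0,1)$ occurs. Indeed, the integers $n_k=\lceil\mu^{4(q-k)}\rceil$ are eventually strictly increasing and satisfy $q_{n_k}=q-k+o(1)$.
\end{proof}

\end{document}
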